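\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\begin{center}
{\LARGE\bf The Complete Cone of Quartic Curvature\\[2mm] Corrections to Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which quartic curvature corrections to Einstein gravity can arise from a unitary, crossing symmetric, Regge bounded four-graviton amplitude at tree level. The couplings obey four linear bounds in $D=5$ and six in every $D\geq6$. In each dimension one bound is new and follows from no choice of polarizations in elastic scattering. A second bound is strengthened in odd $D\geq 7$. For $5\leq D\leq11$ we then prove the converse. Any couplings that obey the bounds strictly are generated by a meromorphic amplitude with the Einstein graviton pole, a mass gap, positive residues, and Regge growth slower than $s^2$. No four-point dispersion relation, forward or otherwise, can therefore shrink this cone. In particular, operators that vanish in the forward limit can be arbitrarily large compared with the others. The amplitudes used in the converse contain infinite towers of spins at fixed mass.
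\end{abstract}

\tableofcontents

\section{Introduction}

Dispersion relations express the couplings of an effective theory as sums over heavy states, and unitarity then restricts their signs \cite{Adams}. The resulting inequalities are necessary conditions for an ultraviolet completion. It is much harder to know when a list of such inequalities is finished, since crossing symmetry supplies infinitely many further sum rules away from the forward limit.

In this paper we settle that question for the quartic curvature corrections to gravity in five to eleven dimensions. We use the effective theory of Bellazzini, Cheung and Remmen \cite{BCR},
\begin{equation}
\cL=\frac{R}{2\kappa^2}+\lambda\,(R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}-4R_{\mu\nu}R^{\mu\nu}+R^2)+\sum_{i=1}^7c_i\cO_i+\cdots,
\label{action}
\end{equation}
where the dots have more than eight derivatives. The quartic operators are the basis of Ref.~\cite{Fulling},
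\begin{equation}
\begin{aligned}
\cO_1&=(R^{\mu\nu\rho\sigma}R_{\mu\nu\rho\sigma})^2, &
\cO_2&=R^{\mu\nu\rho\sigma}R_{\mu\nu\rho}{}^{\delta}R^{\alpha\beta\gamma}{}_{\sigma}R_{\alpha\beta\gamma\delta},\\
\cO_3&=R^{\mu\nu\rho\sigma}R_{\mu\nu}{}^{\alpha\beta}R_{\alpha\beta}{}^{\gamma\delta}R_{\rho\sigma\gamma\delta}, &
\cO_4&=R^{\mu\nu\rho\sigma}R_{\mu\nu}{}^{\alpha\beta}R_{\rho\alpha}{}^{\gamma\delta}R_{\sigma\beta\gamma\delta},\\
\cO_5&=R^{\mu\nu\rho\sigma}R_{\mu\nu}{}^{\alpha\beta}R_{\rho}{}^{\gamma}{}_{\alpha}{}^{\delta}R_{\sigma\gamma\beta\delta}, &
\cO_6&=R^{\mu\nu\rho\sigma}R_{\mu}{}^{\alpha}{}_{\rho}{}^{\beta}R_{\alpha}{}^{\gamma}{}_{\beta}{}^{\delta}R_{\nu\gamma\sigma\delta},\\
\cO_7&=R^{\mu\nu\rho\sigma}R_{\mu}{}^{\alpha}{}_{\rho}{}^{\beta}R_{\alpha}{}^{\gamma}{}_{\nu}{}^{\delta}R_{\beta\gamma\sigma\delta}.
\end{aligned}
\end{equation}
Ref.~\cite{BCR} constrained the $c_i$ through elastic forward scattering of gravitons with definite polarizations. It found three bounds in $D=5$ and five in $D\geq6$, and left the full set of elastic bounds in $D\geq 6$ undetermined.

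Much has since been learned in $D=4$, where there are two such operators \cite{GK} and nonforward sum rules have been studied in depth \cite{EFThedron,BKZ,CLPS4}. In higher dimensions, Ref.~\cite{dRJT} derived bounds from a four-dimensional subset of the polarizations. Ref.~\cite{CLPSD} used all partial waves to bound the quadratic and cubic curvature couplings in terms of the mass of higher-spin states, sharpening the argument of Ref.~\cite{CEMZ}. Supersymmetric amplitudes were studied numerically in Refs.~\cite{AKR,BKR}. To our knowledge, none of these works determines the allowed region for the general $c_i$ in $D\geq5$.

Our first result is the exact content of the forward dispersion relation in every $D\geq5$. Here we apply the method of Refs.~\cite{BMT,ZZ,Li}, which decomposes the heavy states into irreducible representations. We find a bound that is missed by all elastic processes. This happens even in $D=5$, where the elastic bounds of Ref.~\cite{BCR} were complete.

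Our second and main result is that for $5\leq D\leq11$ these bounds are also sufficient, up to the boundary of the cone. We prove the existence of an amplitude for every interior point, with the graviton pole included and with Regge growth below $s^2$. The building blocks are products of poles in $s$, $t$ and $u$. Such functions are familiar from Refs.~\cite{CHVD,CMRS,HR,HZ1}, and their relation to the graviton pole is studied in Ref.~\cite{SV}. That this pole must be built from states of unbounded mass and spin is discussed in Ref.~\cite{HZ2}. What we add is a completion of such amplitudes with controlled low-energy couplings, and a duality argument showing that they fill the entire cone.

Sec.~\ref{sec:an} states our assumptions and derives the forward sum rule. Sec.~\ref{sec:bounds} extracts the bounds, and Sec.~\ref{sec:complete} proves that they are complete. We conclude in Sec.~\ref{sec:concl}. Three supporting calculations are given in the appendices.

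\section{Analyticity Argument}\label{sec:an}

We take all momenta incoming, with $s=-(k_1+k_2)^2$, $t=-(k_1+k_3)^2$ and $u=-(k_1+k_4)^2$. In the center-of-mass frame, gravitons 1 and 2 arrive along $\pm\n$ and gravitons 3 and 4 leave along $\pm\n'$. We write
\begin{equation}
d=D-2,\qquad \xi=\n\cdot\n',\qquad t=-\tfrac s2(1-\xi).
\end{equation}
The polarizations of a graviton moving along $\pm\n$ form the space $V_\n$ of real symmetric traceless tensors orthogonal to $\n$.

At fixed energy an amplitude is a \emph{kernel} $k(\n,\n')$, that is, a bilinear form between $V_\n\otimes V_\n$ and $V_{\n'}\otimes V_{\n'}$. We write $k\geq0$ if
\begin{equation}
\int d\n\,d\n'\;\psi(\n)^T k(\n,\n')\,\psi(\n')\geq0
\label{form}
\end{equation}
for every real continuous Bose symmetric wavefunction $\psi$. Bose symmetry means invariance under $\n\to-\n$ combined with exchange of the two polarizations.

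We call a four-graviton amplitude $M$ \emph{admissible} if it has the following three properties.
\begin{enumerate}
\item[(i)] \emph{Analyticity and crossing.} $M$ is the tree amplitude of the Einstein and Gauss--Bonnet terms in Eq.~\eqref{action}, plus a permutation invariant remainder $M'$. The remainder is a finite sum of gauge invariant, parity even polynomials in the momenta and polarizations, times real meromorphic functions of $s$ and $t$. Its only singularities are simple poles at $s,t,u=\mu$, where $\mu$ runs over a set of positive numbers with no finite accumulation point. Its Taylor expansion begins with the contact amplitude $M_4$ of $\sum_ic_i\cO_i$.
\item[(ii)] \emph{Unitarity.} Near each pole,
\begin{equation}
M'\simeq\frac{\mu^5\rho_\mu(\n,\n')}{\mu-s},\qquad \rho_\mu\geq0 .
\label{res}
\end{equation}
Equivalently, every $SO(D-1)$ partial wave of the residue is a positive semidefinite matrix.
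\item[(iii)] \emph{Regge behavior.} $M=o(s^2)$ at every fixed $t<0$, and $M'=o(s^4)$ at $t=0$.
\end{enumerate}
Since there are poles on the real axis, $M=o(s^j)$ is understood to mean that $|\mathrm{Im}\,s|\,|M|/|s|^{j+1}\to0$ as $|s|\to\infty$, uniformly in the phase of $s$. The bounds will use only the second condition in (iii). The amplitudes of Sec.~\ref{sec:complete} satisfy both.

At $t=0$ we have $M'=Fs^4+\cdots$, where $F$ is an operator on $V\otimes V$ and we drop the label $\n$. Exchanging gravitons 2 and 4 sends $s\to-s$ and acts on operators by transposing the second factor, $X\to X^\Gamma$. We integrate $(1-s^2/s_0^2)M'/s^5$ over a circle $|s|=s_0$ that avoids the poles. The prefactor has modulus $2|\mathrm{Im}\,s|/s_0$ there, so the integral tends to zero by (iii). This gives
\begin{equation}
F=\lim_{s_0\to\infty}\sum_{\mu<s_0}\Big(1-\frac{\mu^2}{s_0^2}\Big)\big[\rho_\mu(\n,\n)+\rho_\mu(\n,\n)^\Gamma\big].
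\label{sumrule}
\end{equation}
Each $\rho_\mu(\n,\n)$ is a positive operator, as one sees by concentrating $\psi$ near $\pm\n$. Taking the trace of Eq.~\eqref{sumrule} shows that $\sum_\mu\rho_\mu(\n,\n)$ converges.

This sum commutes with $O(d)$. The product $V\otimes V$ contains each of the representations $[0]$, $[2]$, $[4]$, $[2,2]$, $[1,1]$ and $[3,1]$ once, except that $[2,2]$ is absent for $d=3$. If $P_R$ are the corresponding projectors, Schur's lemma yields
\begin{equation}
F=\sum_Rw_R\,(P_R+P_R^\Gamma),\qquad w_R\geq0 .
\label{cone}
\end{equation}

The derivation is unchanged if some poles are replaced by cuts. Like Ref.~\cite{BCR}, we have left cubic curvature terms out of Eq.~\eqref{action}. If they are present together with $\lambda$, graviton exchange can also contribute to the coefficient of $s^4$, and Eq.~\eqref{cone} applies to the total coefficient.

\section{Bounds on Quartic Curvature Corrections}\label{sec:bounds}

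Both sides of Eq.~\eqref{cone} are symmetric under $1\leftrightarrow3$ and under $2\leftrightarrow4$. They are therefore determined by their expectation values in product states $\epsilon_1\otimes\epsilon_2$, with $\Tr\,\epsilon_i^2=1$. Following Ref.~\cite{BCR}, define $H_+=\{\epsilon_1,\epsilon_2\}/2$, $H_-=i[\epsilon_1,\epsilon_2]/2$ and
\begin{equation}
x=(\Tr H_+)^2,\qquad y=\Tr H_+^2,\qquad z=\Tr H_-^2 .
\end{equation}
That reference computed the expectation value of $F$ to be $\kappa^4E/2$, where
\begin{equation}
\begin{aligned}
E={}&2c_6+c_7+(32c_1+4c_2+2c_6)\,x\\
&+(8c_2+16c_3+8c_4+2c_6+2c_7)\,y+(-16c_3+8c_4-2c_6+2c_7)\,z .
\end{aligned}
\label{E}
\end{equation}
The operators $P_R$ and $P_R^\Gamma$ have the same expectation value $q_R$. In App.~\ref{app:weights} we find
\begin{equation}
\begin{aligned}
q_{[0]}&=\frac{2x}{(d-1)(d+2)},\qquad\quad q_{[2]}=\frac{4(dy-x)}{(d-2)(d+4)},\\
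q_{[1,1]}&=\frac{4z}{d+2},\qquad\qquad\qquad\ \ \, q_{[3,1]}=\frac{1-x}{2}-\frac{4z}{d+2},\\
q_{[2,2]}&=\frac13\Big[1+\frac{d-3}{d-1}\,x-\frac{2(dy-x)}{d-2}-2z\Big],\\
q_{[4]}&=\frac16\Big[1+x+\frac{8x}{(d+2)(d+4)}+\frac{4dy}{d+4}+4z\Big].
\end{aligned}
\label{q}
\end{equation}
The values of $(x,y,z)$ reached by product states affinely span $\mathbb R^3$ for $d\geq4$, and span the plane $q_{[2,2]}=0$ for $d=3$ \cite{BCR}. So Eq.~\eqref{cone} says precisely that $E$ is a nonnegative combination of the affine functions $q_R$ on that space. Since $\sum_Rq_R=1$, Farkas' lemma makes this equivalent to
\begin{equation}
E\geq0\quad\text{on the polytope}\quad Q=\{(x,y,z):\ q_R\geq0\ \text{for all }R\},
\label{EQ}
\end{equation}
where $Q$ is restricted to the plane $q_{[2,2]}=0$ when $d=3$. The elastic bounds impose $E\geq0$ only on the subset of $Q$ reached by product states. The condition $q_{[4]}\geq0$ is redundant, because the others imply $x,y,z\geq0$.

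\subsection{Theories in $D\geq6$}

The polytope lies between the floor $y=x/d$ and the roof $q_{[2,2]}=0$. Its projection on the $(x,z)$ plane is the quadrilateral
\begin{equation}
x\geq0,\qquad z\geq0,\qquad x+\frac{8z}{d+2}\leq1,\qquad 2z\leq1+\frac{d-3}{d-1}\,x ,
\label{quad}
\end{equation}
and the floor meets the roof along the last edge. There are thus two vertices over each of the corners $(0,0)$ and $(1,0)$, and one over each of the other two corners:
\begin{equation}
\begin{aligned}
v_1&=\big(0,0,\tfrac12\big), & v_2&=\big(1,\tfrac{d^2-3d+3}{d(d-1)},0\big), & v_3&=\big(0,\tfrac{d-2}{2d},0\big),\\
v_4&=\big(1,\tfrac1d,0\big), & v_5&=(0,0,0), & v_6&=\tfrac1{d+7}\big(d-1,\tfrac{d-1}{d},d+2\big).
\end{aligned}
\end{equation}
Let $\gamma_1=32c_1+4c_2+4c_6+c_7$ and $\gamma_2=4c_2+8c_3+4c_4+c_6+c_7$. The first five vertices give
\begin{equation}
\begin{gathered}
-8c_3+4c_4+c_6+2c_7\geq0,\qquad \gamma_1+\frac{2(d^2-3d+3)}{d(d-1)}\,\gamma_2\geq0,\\
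2c_6+c_7+\frac{d-2}{d}\,\gamma_2\geq0,\qquad \gamma_1+\frac2d\,\gamma_2\geq0,\qquad 2c_6+c_7\geq0 ,
\end{gathered}
\label{five}
\end{equation}
and the sixth gives
\begin{equation}
\begin{aligned}
&32d(d-1)\,c_1+4(d-1)(d+2)\,c_2-16(d^2+d+1)\,c_3\\
&\qquad+8(d^2+3d-1)\,c_4+2(d^2+5d-1)\,c_6+(3d^2+13d-2)\,c_7\geq0 .
\end{aligned}
\label{new}
\end{equation}
In even $D$, Eq.~\eqref{five} reproduces the bounds of Ref.~\cite{BCR}. In odd $D$ the fourth inequality is stronger than the one found there, in which $2/d$ is multiplied by $1+4/(d^2-1)$. No product state reaches $v_4$ in odd $d$, since this would need a traceless matrix whose square is proportional to the identity.

The bound \eqref{new} is independent of all elastic bounds in every $D\geq5$. To see this, diagonalize $\epsilon_1$, with eigenvalues $a_i$. Then $z=\frac14\sum_{ij}(a_i-a_j)^2(\epsilon_2)_{ij}^2$ and $(a_i-a_j)^2\leq2$. Only the part of $\epsilon_2$ orthogonal to $\epsilon_1$ contributes, and its squared norm is $1-x$. Hence $1-x-2z\geq0$ for every product state. Now the operator
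\begin{equation}
-\cO_1+2\cO_3-12\cO_4+32\cO_7
\label{example}
\end{equation}
has $E=32(1-x-2z)$, so it passes every elastic test. At $v_6$, however, $E=-64(d-2)/(d+7)$, and the operator is excluded.

The point $v_6$ describes the two-graviton density matrix $\sum_Rq_R(v_6)P_R/\dim R$. This state is invariant under $\Gamma$ but is not a mixture of product states. It is thus bound entangled in the sense of Ref.~\cite{Horodecki}; rotationally invariant states of this kind are known for pairs of spins \cite{Breuer}.

\subsection{Theories in $D=5$}

For $d=3$ the polytope is the roof over Eq.~\eqref{quad}. It is a quadrilateral with vertices $v_1$, $v_2$, $v_3$ and $v_6=(\frac15,\frac1{15},\frac12)$, whereas product states are confined to the triangle $v_1v_2v_3$ \cite{BCR}. The bounds are
\begin{equation}
\begin{aligned}
-8c_3+4c_4+c_6+2c_7&\geq0,\\
32c_1+8c_2+8c_3+4c_4+5c_6+2c_7&\geq0,\\
4c_2+8c_3+4c_4+7c_6+4c_7&\geq0,\\
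96c_1+20c_2-104c_3+68c_4+23c_6+32c_7&\geq0 ,
\end{aligned}
\label{D5}
\end{equation}
and the last of them is new.

\subsection{Supersymmetric and String Theories}

For the supersymmetric operators $t_8t_8R^4$ and $t_8(R^2)^2$, with coefficients $A$ and $B$ normalized as in Ref.~\cite{BCR}, one has $E=64[A+B(y+z)]$. The value of $y+z$ at $v_6$ exceeds its value at $v_2$ exactly when $d<5$. The constraint on negative $B$ therefore improves to
\begin{equation}
A+\tfrac{17}{30}B\geq0\quad(D=5),\qquad A+\tfrac{27}{44}B\geq0\quad(D=6),
\end{equation}
where the earlier coefficients were $\frac12$ and $\frac7{12}$.

For the bosonic, type II and heterotic couplings tabulated in Ref.~\cite{BCR}, $E$ is a positive constant plus a nonnegative combination of $x$, $y$ and $z$. All three satisfy the new bounds.

\section{Completeness of the Bounds}\label{sec:complete}

We now prove the following statement.

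\medskip\noindent
\emph{Let $5\leq D\leq11$ and $\kappa>0$. If the $c_i$ satisfy Eq.~\eqref{D5} in $D=5$, or Eqs.~\eqref{five} and \eqref{new} in $D\geq6$, with strict inequalities, then there is an admissible amplitude with $\lambda=0$ and these values of $\kappa$ and $c_i$.}
\medskip

Let $\mathcal C$ be the set of contact terms $M_4$ of admissible amplitudes with $\lambda=0$ and any $\kappa>0$. Sums and positive multiples of such amplitudes are admissible, so $\mathcal C$ is a convex cone. The rescaling $M(k_i)\to\nu^{-2}M(\nu k_i)$ preserves $\kappa$ and multiplies $M_4$ by $\nu^6$. Hence we obtain the same cone if $\kappa$ is fixed.

Let $\ell$ be any linear functional on contact terms that is nonnegative on $\mathcal C$. We will show that $\ell$ is nonnegative on every contact term obeying Eq.~\eqref{cone}. By the separation theorem, all such terms then lie in the closure of $\mathcal C$. A convex set in finite dimensions has the same interior as its closure, so the statement follows.

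The plan is to represent $\ell$ as a positive functional of the residues, and then to show that crossing symmetry forces this functional to be supported at zero scattering angle.

\subsection{Repairing Negative Residues}

By a \emph{structure} $N$ we mean a real linear combination of complete contractions of four linearized Riemann tensors, one for each graviton. We impose no permutation symmetry; the symmetric structures are the contact terms $M_4$. In the center-of-mass frame $N$ is $s^4$ times a kernel that is polynomial in $\n$ and $\n'$. We denote this kernel by the same letter.

Call a kernel a \emph{square} if it is a finite sum $\sum_a\phi_a(\n)\phi_a(\n')^T$ with real polynomial $\phi_a$. A square is positive. It remains a square when multiplied by $\xi^j=\n^{\otimes j}\cdot\n'^{\otimes j}$.

Let $K$ be the symmetric structure $t_8t_8R^4$, normalized so that the Einstein amplitude is $\kappa^2K/(stu)$ \cite{GSW}. In App.~\ref{app:K} we show that
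\begin{equation}
K(\n,\n)=1,\qquad K\ \text{is a square for}\ D\leq11 .
\label{Kfacts}
\end{equation}
This is the only place where the upper limit on $D$ enters. We also need the functions
\begin{equation}
\Delta_r(\xi)=\frac{1-r}{1-r\xi},\qquad r(\eta)=\frac1{1+2\eta}.
\end{equation}
They appear in residues because $b/(b-t)=\Delta_{r(b/a)}(\xi)$ at $s=a$.

In App.~\ref{app:regge} we construct, for every $a>0$ and $r\in[\frac12,1)$, an admissible amplitude $M_{a,r}$ with $\lambda=0$ such that
\begin{equation}
\rho_a\geq K\Delta_r,\qquad M_4=f_0K,\qquad 0<f_0\leq8 .
\label{reservoir}
\end{equation}
In particular $\ell(K)\geq0$. Adding these amplitudes lets us repair a negative residue at a controlled cost in $M_4$.

To quantify the cost, let $\mathcal K$ be the space of quadratic forms \eqref{form} spanned by kernels $g\,f(\xi)$. Here $g$ is any polynomial kernel, not necessarily rotationally invariant, and $f=\sum_jf_j\xi^j$ has radius of convergence greater than one. Define
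\begin{equation}
\begin{aligned}
p(k)&=\inf\Big\{\sum_iw_i:\ k+K\sum_iw_i\Delta_{r_i}\geq0\Big\},\\
\|f\|&=\inf\Big\{\sum_iw_i:\ |f_j|\leq\sum_iw_i(1-r_i)r_i^j\ \text{for all }j\Big\},
\end{aligned}
\end{equation}
where the sums are finite, $w_i\geq0$ and $r_i\in[\frac12,1)$. The functional $p$ is sublinear and vanishes on positive forms. The definition of the norm gives
\begin{equation}
\|\Delta_r(\pm\xi)\|\leq2\quad(0\leq r<1),\qquad \|hf\|\leq\|f\|\sum_j2^j|h_j|,\qquad \|\xi^j\|\leq e\,(j+2).
\label{norms}
\end{equation}
For the last estimate take $r_i=(j+1)/(j+2)$.

Every polynomial kernel $g$ has a constant $C_g$ such that
\begin{equation}
p(\pm gf)\leq C_g\|f\| .
\label{dom}
\end{equation}
Indeed, write $K=\sum_a\phi_a\phi_a^T$ and insert $K(\n,\n)=1$ and $K(\n',\n')=1$ on the two sides of $g$. This expresses $g$ as a finite bilinear combination of the functions $\phi_a(\n)\,n_{i_1}\cdots n_{i_j}$, with $j$ at most some integer $m$. For large $C$, the symmetric part of $CK(1+\xi+\cdots+\xi^m)\pm g$ is therefore a square. Multiplying by $|f_j|\xi^j$ and summing gives
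\begin{equation}
\pm gf\leq CK\,(1+\xi+\cdots+\xi^m)\sum_j|f_j|\xi^j ,
\end{equation}
and Eq.~\eqref{dom} follows from Eq.~\eqref{norms}. In particular $p$ is finite on $\mathcal K$.

\subsection{Test Amplitudes}

Let $\Sym$ denote $\frac18$ times the sum over all permutations of the four gravitons. We test $\ell$ on finite real linear combinations $U$ of the functions
\begin{equation}
U_{N,a,b}=\Sym\Big[N\,\frac{ab}{(a-s)(b-t)}\Big],\qquad a,b>0 .
\end{equation}
We write $U_4$ for the eight-derivative term of $U$, and define $\rho_\mu(U)$ as in Eq.~\eqref{res}. The eight permutations that preserve $s$ all give the same quadratic form. Hence $U_{N,a,b}$ has $U_4=\Sym N$ and
\begin{equation}
\rho_a=N\Delta_{r(b/a)},\qquad \rho_b=\widetilde N\Delta_{r(a/b)},\qquad \widetilde N=(23)N ,
\label{testres}
\end{equation}
where the transposition $(23)$ exchanges $s$ and $t$. The two residues add if $a=b$.

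These functions can grow like $s^3$ at fixed $t$, so we regulate them. For $\Lambda$ above all the poles of $U$, set
\begin{equation}
T=U\,\frac{\Lambda^3}{(\Lambda-s)(\Lambda-t)(\Lambda-u)} .
\end{equation}
Then $T=O(s)$ at fixed $t\leq 0$, and $T_4=U_4$. The function $T$ has finitely many poles. We can make all its residues positive by adding multiples of the $M_{a,r}$, at least one with nonzero weight, and the sum is admissible. Since $\ell\geq0$ on $\mathcal C$, Eq.~\eqref{reservoir} implies
\begin{equation}
\ell(U_4)+C_0\sum_\mu p\big(\rho_\mu(T)\big)\geq0,\qquad C_0=8\,\ell(K).
\label{ineq0}
\end{equation}

Now let $\Lambda\to\infty$. At a pole $\mu$ of $U$, the regulator multiplies the residue by
\begin{equation}
\frac{\Lambda^3}{(\Lambda-\mu)\big[(\Lambda+\mu/2)^2-\mu^2\xi^2/4\big]}=1+h(\xi),\qquad\sum_j2^j|h_j|=O(1/\Lambda).
\end{equation}
The new residue is $\rho_\Lambda=4U/[\Lambda^4(9-\xi^2)]$, evaluated at $s=\Lambda$. There each term of $U/\Lambda^4$ is a fixed structure times functions $\Delta_r(\pm\xi)$ with coefficients of order $1/\Lambda$. For terms with a pole in $s$ this follows from the factor $a/(a-\Lambda)$. For the others it follows from
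\begin{equation}
\frac{ab}{(a-t)(b-u)}=\frac{b\,\Delta_{r(a/\Lambda)}(\xi)+a\,\Delta_{r(b/\Lambda)}(-\xi)}{a+b+\Lambda}.
\label{partial}
\end{equation}
By Eqs.~\eqref{norms} and \eqref{dom}, all these corrections contribute $O(1/\Lambda)$ to Eq.~\eqref{ineq0}. That inequality therefore holds with $U$ in place of $T$.

\subsection{Averaging over Mass Scales}

Multiplying all pole positions of $U$ by a common factor changes neither $U_4$ nor the dimensionless residues. The positions $\mu_1,\ldots,\mu_m$ generate a subgroup of the positive reals isomorphic to some $\mathbb Z^h$. Let $B$ be a box of side $J$ in this lattice, and average $U$ over rescalings by the elements of $B$.

At any point that lies in all the translates $\mu_iB$, the average has residue $\rho(U)/|B|$, where
\begin{equation}
\rho(U)=\sum_\mu\rho_\mu(U).
\end{equation}
There are at most $|B|$ such points. The remaining poles number $O(|B|/J)$, and each has $p=O(1/|B|)$. Applying Eq.~\eqref{ineq0} to the average and sending $J\to\infty$, we find
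\begin{equation}
\ell(U_4)+C_0\,p\big(\rho(U)\big)\geq0\qquad\text{for all }U.
\end{equation}

If $\rho(U)=0$, this inequality applied to $\pm U$ gives $\ell(U_4)=0$. So $\rho(U)\mapsto\ell(U_4)$ is a well-defined linear functional on a subspace of $\mathcal K$, bounded below by $-C_0p$. The Hahn--Banach theorem extends it to a linear functional $\omega\geq-C_0p$ on all of $\mathcal K$. This extension satisfies
\begin{equation}
\omega(k)\geq0\ \ \text{if}\ k\geq0,\qquad |\omega(gf)|\leq C_0C_g\|f\| .
\label{omega}
\end{equation}
By Eq.~\eqref{testres}, it also obeys the crossing equation
\begin{equation}
\ell(\Sym N)=\omega\big(N\Delta_{r(\eta)}\big)+\omega\big(\widetilde N\Delta_{r(1/\eta)}\big)
\label{crossing}
\end{equation}
for every structure $N$ and every $\eta>0$.

\subsection{Solving the Crossing Equation}

Define $W_N(r)=\sum_j\omega(N\xi^j)\,r^j$. By Eqs.~\eqref{norms} and \eqref{omega} this series converges for $|r|<1$. For real $0<r<1$ the tail of the geometric series tends to zero in norm, so $\omega(N\Delta_r)=(1-r)W_N(r)$. Eq.~\eqref{crossing} becomes
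\begin{equation}
(1-r)W_N(r)=\ell(\Sym N)-(1-\tilde r)W_{\widetilde N}(\tilde r),\qquad\tilde r=\frac{1-r}{1+3r}.
\end{equation}
The right side is analytic where $|\tilde r|<1$. This is the region $|r+\frac12|>\frac12$, including $r=\infty$. It has connected overlap with the unit disk, and the two together cover the Riemann sphere except for $r=-1$. Thus $(1-r)W_N$ is analytic everywhere except at $r=-1$.

Next let $N'=(34)N$. On Bose symmetric wavefunctions $N'\xi^j$ and $N(-\xi)^j$ define the same form, so $W_{N'}(r)=W_N(-r)$. The previous argument, applied to $N'$, shows that $(1+r)W_N$ is analytic everywhere except at $r=1$. Hence $(1-r^2)W_N$ is entire and grows at most linearly. It follows that
\begin{equation}
W_N(r)=\frac{\alpha(N)}{1-r}+\frac{\alpha(N')}{1+r},\qquad\alpha(N)=\lim_{r\to1}\omega(N\Delta_r).
\end{equation}
Substituting into Eq.~\eqref{crossing},
\begin{equation}
\ell(\Sym N)=\alpha(N)+\alpha(\widetilde N)+\frac{\eta\,\alpha\big((34)N\big)+\alpha\big((34)(23)N\big)}{1+\eta}.
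\end{equation}
The left side is independent of $\eta$, so the last two values of $\alpha$ are equal. We replace $N$ by $(34)N$ and use $(34)(23)(34)=(24)$. We also note that $\Sym N=3N$ for symmetric $N$. The result is
\begin{equation}
\alpha\big((24)N\big)=\alpha(N)\ \ \text{for all }N,\qquad \ell(N)=\alpha(N)\ \ \text{for symmetric }N.
\label{alpha}
\end{equation}

\subsection{Reduction to the Forward Limit}

So far $\alpha$ could depend on angular derivatives of $N$ at $\n'=\n$. Positivity rules this out.

For each polynomial kernel $g$, the quantity $\omega(g\Delta_r)$ is bounded in $r$. Polynomial kernels have a countable basis, so there is a sequence $r\to1$ along which all these quantities converge. The limits extend $\alpha$ to a linear functional on polynomial kernels that is nonnegative on squares and invariant under transposition. Moreover $(\xi-1)\Delta_r=\frac{1-r}{r}(\Delta_r-1)$ tends to zero in norm, so
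\begin{equation}
\alpha(g\,\xi)=\alpha(g).
\label{xi}
\end{equation}

Let $\nabla_i$ and $\nabla_i'$ be the Cartesian components of the gradient on the unit sphere, acting on $\n$ and $\n'$. Direct differentiation gives
\begin{equation}
\begin{aligned}
\nabla_i\xi^j&=j\xi^{j-1}(n_i'-\xi n_i),\\
\sum_i\nabla_i\nabla_i'\xi^j&=j\xi^{j-1}\big[d-1+\xi^2-(j-1)(1-\xi^2)\big].
\end{aligned}
\end{equation}
By Eq.~\eqref{xi}, inside $\alpha$ these may be replaced by $j(n_i'-n_i)$ and $jd$.

Take any two polynomial polarization vectors $\phi$ and $\chi$, and apply the Cauchy--Schwarz inequality for $\alpha$ to $\phi\,\nabla_i\n^{\otimes j}$ and $\chi\,\n^{\otimes j}$. Each kernel $\phi\phi^T\nabla_i\nabla_i'\xi^j$ is a square, so its value is at most that of the sum over $i$. We obtain
\begin{equation}
j^2\,\big|\alpha\big(\phi\chi^T(n_i'-n_i)\big)\big|^2\leq jd\;\alpha(\phi\phi^T)\,\alpha(\chi\chi^T).
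\end{equation}
As $j\to\infty$ this forces $\alpha\big(\phi\chi^T(n_i'-n_i)\big)=0$. Any polynomial kernel that vanishes at $\n'=\n$ is a sum of such terms. Therefore $\alpha(g)$ depends only on $g(\n,\n)$.

We may now regard $\alpha$ as a functional on $O(d)$ invariant operators on $V\otimes V$. The projector $P_R$ is the forward value of the square $P_R(\n)P_R(\n')$, so $\alpha(P_R)\geq0$. Every invariant operator is the forward value of some structure (App.~\ref{app:K}), and $(24)$ acts on forward values as $\Gamma$. The first relation in Eq.~\eqref{alpha} thus gives $\alpha(P_R^\Gamma)=\alpha(P_R)$. For any contact term obeying Eq.~\eqref{cone}, the second relation gives
\begin{equation}
\ell(M_4)=2\sum_Rw_R\,\alpha(P_R)\geq0 .
\end{equation}
This completes the proof.

\subsection{Operators Invisible in the Forward Limit}

There are four independent contact terms $M_4$ in $D=5$ and six in $D\geq6$ \cite{Fulling,Chowdhury}, but only three and four combinations of them enter the bounds. The closure of $\mathcal C$ therefore contains a full line in $D=5$ and a full plane in $6\leq D\leq11$. For example, $c_5$ is absent from Eq.~\eqref{E}. At any strictly allowed point it can be given an arbitrary value of either sign, with $\kappa$ and the other $c_i$ held fixed.

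Thus the ratio of $c_5$ to the other quartic couplings has no bound, although all of them have the same dimension. This is compatible with two-sided bounds in units of $\kappa$ and the mass of the lightest higher-spin state, as anticipated in Ref.~\cite{CLPSD}, since that mass varies across our family of amplitudes.

\section{Conclusions}\label{sec:concl}

We have found the exact forward positivity bounds on quartic curvature operators, given in Eq.~\eqref{D5} for $D=5$ and in Eqs.~\eqref{five} and \eqref{new} for $D\geq6$. They exclude operators, such as Eq.~\eqref{example}, that pass every elastic test. For $5\leq D\leq11$ we have shown that every point strictly inside these bounds comes from an admissible amplitude. Up to boundary points, no further condition on $\kappa$ and the $c_i$ alone follows from tree-level four-point unitarity, crossing symmetry and Regge growth below $s^2$.

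The converse has definite limits. It is an existence proof for four-point amplitudes, not a construction of full theories, and it does not decide which boundary points are attained. It also does not cover $D\geq12$, where the bounds remain necessary but our proof of Eq.~\eqref{Kfacts} fails.

Any stronger constraint must use additional input. Natural candidates are higher-point amplitudes, unitarity beyond tree level, and the requirement that finitely many spins occur at each mass. The last holds in perturbative string theory and fails for our amplitudes. It would be interesting to know whether it bounds the operators that are invisible in the forward limit.

\appendix

\section{Weights of the Irreducible Representations}\label{app:weights}

Let $\varphi$ be an equivariant map from $V\otimes V$ onto an irreducible representation $R$, and let $E_a$ be an orthonormal basis of $V$. Schur's lemma gives
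\begin{equation}
q_R=\dim R\;\frac{|\varphi(\epsilon_1,\epsilon_2)|^2}{\sum_{a,b}|\varphi(E_a,E_b)|^2}.
\end{equation}
For $[0]$, $[2]$ and $[1,1]$ we take $\varphi$ to be $\Tr H_+$, the traceless part of $H_+$, and $iH_-$. The squared norms are $x$, $y-x/d$ and $z$.

The sums follow from $\sum_aE_aXE_a=\frac12(X^T+\Tr X)-X/d$, together with $y+z=\Tr\,\epsilon_1^2\epsilon_2^2$ and $y-z=\Tr\,(\epsilon_1\epsilon_2)^2$. With $v=\dim V=(d-1)(d+2)/2$,
\begin{equation}
\sum_{a,b}x=v,\qquad\sum_{a,b}(y+z)=\frac{v^2}{d},\qquad\sum_{a,b}(y-z)=v\Big(\frac12-\frac1d\Big).
\end{equation}
This gives $q_{[0]}$, $q_{[2]}$ and $q_{[1,1]}$. The antisymmetric part of $\epsilon_1\otimes\epsilon_2$ has squared norm $(1-x)/2$, which then fixes $q_{[3,1]}$.

The symmetric part has squared norm $(1+x)/2$. Its totally symmetric component accounts for $(1+x+4y+4z)/6$. The rest is encoded in the algebraic curvature tensor
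\begin{equation}
\mathcal R_{ijkl}=\epsilon_{1ik}\epsilon_{2jl}+\epsilon_{1jl}\epsilon_{2ik}-\epsilon_{1il}\epsilon_{2jk}-\epsilon_{1jk}\epsilon_{2il},
\end{equation}
and has squared norm $|\mathcal R|^2/12=(1+x-2y-2z)/3$. The Ricci tensor of $\mathcal R$ is $-2H_+$, and $[2,2]$ is its Weyl part. The usual formula for the norm of a Weyl tensor gives
\begin{equation}
q_{[2,2]}=\frac1{12}\Big[|\mathcal R|^2-\frac{16y}{d-2}+\frac{8x}{(d-1)(d-2)}\Big].
\end{equation}
Finally, $q_{[4]}=(1+x)/2-q_{[0]}-q_{[2]}-q_{[2,2]}$. These expressions simplify to Eq.~\eqref{q}.

\section{Positivity of $t_8t_8R^4$}\label{app:K}

It suffices to consider polarizations $\epsilon_i=e_ie_i$ with complex null $e_i$, and to extend by linearity. The linearized Riemann tensor is then proportional to $F_i\otimes F_i$, where $F_i=k_i\wedge e_i$. We have $K=\Phi^2$, where $\Phi$ is the gauge theory factor $t_8F^4$,
\begin{equation}
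\begin{aligned}
\Phi={}&2\,\tr(F_1F_2F_3F_4+F_1F_2F_4F_3+F_1F_3F_2F_4)\\
&-\tfrac12\big(\tr F_1F_2\,\tr F_3F_4+\tr F_1F_3\,\tr F_2F_4+\tr F_1F_4\,\tr F_2F_3\big)\\
={}&\tr\big(\{F_1,F_2\}\{F_3,F_4\}\big)-2\langle F_1\wedge F_2,F_3\wedge F_4\rangle-\tfrac12\tr F_1F_2\,\tr F_3F_4 .
\end{aligned}
\end{equation}
Here the inner product of decomposable forms is the Gram determinant.

Work in the center-of-mass frame at $s=1$, with unit time direction $\tau$, and define
\begin{equation}
\sigma=e_1\cdot e_2,\qquad S=\tfrac12(e_1e_2+e_2e_1+\sigma\,\n\n),\qquad A=\n\wedge e_1\wedge e_2 .
\end{equation}
Then $\tr F_1F_2=\sigma$, $\{F_1,F_2\}=S-\frac\sigma2\tau\tau$ and $F_1\wedge F_2=\frac12\tau\wedge A$. With primes denoting the outgoing pair,
\begin{equation}
\Phi=\Tr\,SS'+\tfrac12\langle A,A'\rangle-\tfrac14\sigma\sigma' .
\end{equation}
At $\n'=\n$ this reduces to $(e_1\cdot e_3)(e_2\cdot e_4)$, so $K(\n,\n)=1$.

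The other two pairings of the $e_i$ are the forward values of $\tr F_1F_2\,\tr F_3F_4$ and $\tr F_1F_4\,\tr F_2F_3$. Products of two pairings span the $O(d)$ invariant operators on $V\otimes V$. Hence every such operator is the forward value of a structure, as claimed in the text.

A square in $D=11$ restricts to a square in lower dimensions, so we take space to be $\mathbb R^{10}$. Note that $S=\sigma\Pi/2$, where $\Pi$ projects onto the span of $e_1$, $e_2$ and $\n$, and that $\langle A,A\rangle=-\sigma^2$. Let $S_0=S-3\sigma/20$ be the traceless part of $S$, and put $\Phi_S=\Tr\,S_0S_0'$ and $\Phi_A=\frac12\langle A,A'\rangle$. Then $\Phi=\Phi_S+\Phi_A-\sigma\sigma'/40$, and
\begin{equation}
K=\Phi_S^2+\Phi_A^2+2\Phi_S\Phi_A-\frac{\sigma\sigma'}{20}(\Phi_S+\Phi_A)+\Big(\frac{\sigma\sigma'}{40}\Big)^2 .
\label{Kexp}
\end{equation}
Each of the first three terms is an inner product of tensor products, and is therefore a sum of squares over irreducible components. We compute one component of each.

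For $\Phi_S^2$, the traceless part of $S_0^2$ is $(\frac12-\frac3{10})\sigma S_0=\sigma S_0/5$. The formula for $q_{[2]}$ in ten dimensions supplies the weight $40/112$. The spin-two component of $\Phi_S^2$ is thus $\sigma\sigma'\Phi_S/70$.

For the other two terms, let $\delta(E)$ be the action of a symmetric traceless matrix $E$ as a derivation on three-forms. Diagonalizing $E$ gives $\Tr\,\delta(E)^2=\binom82\Tr E^2=28\,\Tr E^2$. There are 54 basis matrices $E_a$ and 120 independent three-forms, so $\sum_a\delta(E_a)^2=28\cdot54/120=63/5$.

Since $\langle A,\delta(E)A\rangle=-\sigma^2\Tr\,\Pi E=-2\sigma\,\Tr\,S_0E$, the spin-two component of $\Phi_A^2$ is $\sigma\sigma'\Phi_S/28$. Since $\delta(S_0)A=\frac{21}{20}\sigma A$, the three-form component of $2\Phi_S\Phi_A$ is $2\,(\frac{21}{20})^2\frac5{63}\,\sigma\sigma'\Phi_A=\frac7{40}\sigma\sigma'\Phi_A$.

These components compensate the negative term in Eq.~\eqref{Kexp}, because
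\begin{equation}
\frac1{70}+\frac1{28}=\frac1{20},\qquad\frac7{40}>\frac1{20}.
\end{equation}
Hence $K$ is a square. The first relation is an equality, which is why the argument stops at $D=11$.

\section{Amplitudes with Regge Growth below $s^2$}\label{app:regge}

Here we construct the amplitudes in Eq.~\eqref{reservoir}. They take the form
\begin{equation}
M_{a,r}=K\Big[\frac{\kappa^2}{stu}+f_1+f_2+f_3\Big],
\label{Mar}
\end{equation}
with symmetric scalar functions $f_i$. The term $f_1$ supplies the required residue, $f_3$ cancels the $s^2$ growth, and $f_2$ absorbs the negative residues that $f_3$ introduces. We normalize scalar residues by $f\simeq\mu\varrho(\xi)/(\mu-s)$. Since $K$ is a square, $K\varrho\geq0$ whenever the Taylor coefficients of $\varrho$ are nonnegative.

\paragraph{The required residue.} Let $b=a(1-r)/(2r)$ and $c=a+b$, so that $r=r(b/a)$ and $b<a<c$. Define
\begin{equation}
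f_1=\frac{abc}{(a-s)(b-t)(c-u)}+\text{five permutations of }s,t,u .
\end{equation}
By the partial fraction identity \eqref{partial}, all residues of $f_1$ have nonnegative Taylor coefficients. Because $c/(a+b+c)=\frac12$, the residue at $s=a$ contains the term $\frac12[\Delta_r(\xi)+\Delta_r(-\xi)]$. After multiplication by $K$, this term defines the same form as $K\Delta_r$ on Bose symmetric wavefunctions.

Next set $\mu_1=b$, $\mu_2=a$ and $\mu_j=(j-2)c$ for $j\geq3$, and define
\begin{equation}
f_2=\sum_{j\geq1}\frac{2^{-j}\mu_j^3}{(\mu_j-s)(\mu_j-t)(\mu_j-u)} .
\end{equation}
Its residue at $\mu_j$ is $2^{-j}\cdot4/(9-\xi^2)$, which also has nonnegative coefficients.

\paragraph{Cancelling the growth.} Let $g_j=2^{-j}\mu_j^3$, with $2abc$ added for $j\leq3$, and choose $\kappa^2=\sum_jg_j$. At fixed $t<0$,
\begin{equation}
s^2\Big[\frac{\kappa^2}{stu}+f_1+f_2\Big]\;\longrightarrow\;\frac{\kappa^2}{-t}-\sum_j\frac{g_j}{\mu_j-t}=\sum_j\frac{g_j\,\mu_j}{(-t)(\mu_j-t)} .
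\label{limit}
\end{equation}
The products $\Pi_{jk}(t)=\prod_{i=j}^k\mu_i/(\mu_i-t)$ obey $\Pi_{j,k-1}-\Pi_{jk}=-t\,\Pi_{jk}/\mu_k$. For $t<0$ they tend to zero as $k\to\infty$, because $\sum_i1/\mu_i$ diverges. By telescoping, the right side of Eq.~\eqref{limit} equals
\begin{equation}
\sum_{k\geq2}h_k(t),\qquad h_k(t)=\frac1{\mu_k}\sum_{j<k}g_j\Pi_{jk}(t).
\end{equation}
Each $h_k$ is rational, has simple poles at $\mu_1,\ldots,\mu_k$, is positive for $t\leq0$, and is $O(t^{-2})$ at infinity. We define
\begin{equation}
f_3=\sum_{k\geq2}\Big[\frac{h_k(t)}{(\Lambda_k-s)(\Lambda_k-u)}+\frac{h_k(s)}{(\Lambda_k-t)(\Lambda_k-u)}+\frac{h_k(u)}{(\Lambda_k-s)(\Lambda_k-t)}\Big].
\label{f3}
\end{equation}

We will impose finitely many lower bounds on each $\Lambda_k$, and none of them depends on the other $\Lambda_{k'}$. To begin with, we require $\Lambda_k\geq4\mu_k$. We also take $\Lambda_k$ so large that the $k$th term is at most $2^{-k}$ at the origin, and that $\sum_kC_k/\Lambda_k<\infty$. Here $C_k$ bounds $h_k(0)$, the sum of the absolute values of the residues of $h_k$, and the constants in Eq.~\eqref{hk} below.

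The series then converges locally uniformly away from its poles. At the origin $f_1=6$, $f_2=1$ and $0<f_3\leq1$, so $0<f_0\leq8$.

\paragraph{Positivity.} The residue of the $k$th term at $s=\Lambda_k$ is a positive multiple of the even part in $\xi$ of $h_k(t)/(1+\xi/3)$. There $h_k(t)$ is a positive combination of products of functions $\Delta_{r'}(\xi)$ with $r'\geq\frac23$. The coefficient of $\xi^j$ in $1/[(1-r'\xi)(1+\xi/3)]$ is
\begin{equation}
\frac{r'^{\,j+1}-(-1/3)^{j+1}}{r'+1/3}>0 ,
\end{equation}
so this residue has nonnegative coefficients.

The $k$th term also has poles at $s=\mu_i$ for $i\leq k$. Each residue is a constant, independent of $\Lambda_k$ and of either sign, times $1/[(\Lambda_k+\mu_i/2)^2-\mu_i^2\xi^2/4]$. Coefficient by coefficient, it is bounded by $O(\Lambda_k^{-2})$ times the residue of $f_2$ at $\mu_i$. We take $\Lambda_k$ so large that this factor is below $2^{-k}$ for all $i\leq k$. Then all residues of $f_2+f_3$ have nonnegative coefficients. This proves property (ii) and the inequality $\rho_a\geq K\Delta_r$.

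\paragraph{Regge behavior.} Fix $t\leq0$, let $|s|\geq3|t|$, and write $\vartheta=|\mathrm{Im}\,s|/|s|$. For any $\mu>0$, one of $|\mu-s|$ and $|\mu-u|$ is at least $|s|/2$, and the other is at least $|\mathrm{Im}\,s|$. Hence
\begin{equation}
\frac{\vartheta\,|s|^2}{|(\mu-s)(\mu-u)|}\leq2 .
\end{equation}
For $t<0$, dominated convergence now allows us to take the Regge limit term by term, in the sense of (iii), in $f_2$ and in the first terms of Eq.~\eqref{f3}. The latter contribute $-\sum_kh_k(t)/s^2$, which cancels Eq.~\eqref{limit}.

For the second terms of Eq.~\eqref{f3} we use
\begin{equation}
|s|\,|\mathrm{Im}\,s|\,|h_k(s)|\leq C_k\quad\text{for all }s,\qquad |s|^2|h_k(s)|\leq C_k\quad\text{for }|s|\geq2\mu_k .
\label{hk}
\end{equation}
When $|s|\geq2\mu_k$ we have $|\Lambda_k-u|\geq|\mathrm{Im}\,s|$. Otherwise we have $|\Lambda_k-u|\geq\mu_k\geq|s|/2$. In both cases $\vartheta|s|^2$ times the term is at most $2C_k/(\Lambda_k|s|)$, and the sum over $k$ tends to zero. The third terms are treated in the same way, with $s$ and $u$ exchanged. Since $K=O(s^4)$, we conclude that $M_{a,r}=o(s^2)$ for every $t<0$.

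At $t=0$ the same estimates show that $f_1$, $f_2$ and the second and third terms of Eq.~\eqref{f3} vanish at large $s$. For the first terms,
\begin{equation}
\frac{\vartheta\,h_k(0)}{|\Lambda_k^2-s^2|}\leq\frac{C_k}{\Lambda_k|s|},
\end{equation}
whose sum also tends to zero. Thus $M'=o(s^4)$ at $t=0$, and Eq.~\eqref{Mar} is admissible.

\end{document}
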